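\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of Chevalley's theorem in class $\mathcal{C}^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57R45, 13A50, 20F55}
\keywords{Finite reflection groups, differentiable invariants, divided differences, approximation by entire functions.}

\begin{abstract}
Let $P$ be a Chevalley mapping of a finite reflection group $W\subset O(n)$, and let $h$ be the largest degree of its components. Barban\c con's theorem states that every $W$-invariant function of class $\cC^r$ can be written $f=F\circ P$, with $F$ of class $\cC^{[r/h]}$ depending linearly and continuously on $f$. We give a short proof, in which $F$ is the sum of an explicit series. Its convergence follows from one inequality for entire functions, obtained with divided differences. No stratification, Whitney field or extension theorem is used, and the same operator serves for every $r$.
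\end{abstract}

\maketitle

\section{Introduction}

Let $W\subset O(n)$ be a finite reflection group. By the theorem of Shephard--Todd and Chevalley (\cite{ST}, \cite{Ch}), there are algebraically independent homogeneous polynomials $p_1,\dots,p_n$ such that $\R[x]^W=\R[p_1,\dots,p_n]$. We call $P=(p_1,\dots,p_n)$ a Chevalley mapping, and put $d_i=\deg p_i$ and $h=\max d_i$. For nontrivial $W$, it is classical that $h$ is the largest of the Coxeter numbers of the irreducible components (\cite{Co}).

Invariant functions of class $\cC^\infty$ are $\cC^\infty$ functions of $P$ (Glaeser \cite{Gl}). For functions of class $\cC^r$, derivatives are lost. This loss was studied by Whitney \cite{Wh} for even functions, by Barban\c con \cite{B72} and Ball \cite{Ba} for symmetric functions, and by Rumberger \cite{Ru} for compact groups. The sharp result for all reflection groups is due to Barban\c con \cite{B09}:

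\begin{thm}\label{main}
Let $W\subset O(n)$ be a finite reflection group, with $P$ and $h$ as above. For every integer $r\ge0$ there is a linear mapping
\[E:\cC^r(\R^n)^W\longrightarrow \cC^{[r/h]}(\R^n),\]
continuous for the natural Fr\'echet topologies, such that $f=(Ef)\circ P$ for all $f$.
\end{thm}

The proof in \cite{B09} extends the Taylor field of $f$ to a formally holomorphic field on $P^{-1}(\R^n)\subset\C^n$, and computes the derivatives of $F=Ef$ by Cramer's rule. This costs one derivative for each reflection of $W$. The excess is then recovered, stratum by stratum, from the flatness of the minors of the jacobian, and Whitney's extension theorem concludes. As pointed out in \cite{B16}, the Whitney regularity of $P(\R^n)$ gives an easier route. That route still needs the continuity of the derivatives of $F$ up to the boundary, and the regularity itself is obtained in \cite{B16} through Morse theory.

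Our proof needs neither of these. It rests on two observations. First, a partial derivative followed by divided differences still obeys the first order chain rule on $G\circ P$. This replaces Cramer's rule with a triangular system whose diagonal entries are $1$, and shows directly that a derivative of $G$ costs at most $h$ derivatives of $G\circ P$ (Lemma \ref{key}). Second, this one inequality controls both factors in each term of a series
\[F=F_0+\sum_{j\ge1}\chi_j\,(F_j-F_{j-1}),\]
where the $F_j\circ P$ are entire approximations of $f$ and the $\chi_j$ are cut-off functions. The series defines $F$ on all of $\R^n$, so nothing has to be extended. The polynomial theorem quoted above is the only result on reflection groups that the proof uses.

Several ingredients have earlier sources. The divided differences are those of Bernstein--Gelfand--Gelfand \cite{BGG} and Demazure \cite{De}, and the proof of Lemma \ref{dual} adapts Chevalley's argument in \cite{Ch}. For the symmetric group, Bronshtein \cite{Br} used such operators to estimate the derivatives of $F$ (see also \cite{Ra}). A triangular elimination by degrees, applied to Taylor coefficients, appears in \cite[\S4]{B19}. The shape of the series is that of the extension operator of Paw\l ucki and Ple\'sniak \cite{PP}, and is close to Dyn'kin's pseudoanalytic extension \cite{Dy}.

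\section{The Chevalley mapping}

We let $W$ act on $\C^n$ by complex linear extension. It preserves $|z|$ and $|\im z|$, hence also the tubes
\[T_t=\{z\in\C^n : |\im z|\le t\}.\]
The average of a function $g$ is $|W|^{-1}\sum_{w\in W}g\circ w$. We write
\[\|g\|_{m,K}=\max_{|\beta|\le m}\ \sup_K|\partial^\beta g|.\]
For an entire function the derivatives are the complex ones, which coincide with the derivatives in the real directions. The following lemma is classical.

\begin{lem}\label{entire}
The mapping $P:\C^n\to\C^n$ is proper and onto. Every invariant entire function $g$ equals $G\circ P$ for a unique entire function $G$.
\end{lem}

\begin{proof}
Each coordinate $z_l$ is a root of the monic polynomial $\prod_{w}(X-(wz)_l)$, whose coefficients are polynomials in $P(z)$. So $z$ is bounded when $P(z)$ is, and $P$ is proper. If $u$ were not in the image, the Nullstellensatz would give $1=\sum a_i\,(p_i-u_i)$ with polynomials $a_i$. After averaging, $a_i=A_i\circ P$. Algebraic independence then gives $1=\sum A_i(Y)(Y_i-u_i)$, which fails at $Y=u$.

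The Taylor polynomials of $g$ at $0$ are invariant, hence of the form $Q_m\circ P$, and they converge to $g$ uniformly on compact sets. Since $P$ is proper and onto, the polynomials $Q_m$ also converge uniformly on compact sets. Their limit is $G$, which is unique because $P$ is onto.
\end{proof}

\section{Approximation by entire functions}

We use a standard smoothing. Fix a radial function $\sigma\in\cC^\infty(\R^n)$ with compact support, equal to $1$ near $0$. For $f\in\cC^r(\R^n)^W$ with compact support and $0<t\le1$, put
\[\phi(z)=(2\pi)^{-n}\int_{\R^n}e^{iz\cdot\xi}\sigma(\xi)\,d\xi,\qquad
f_t(z)=t^{-n}\int_{\R^n}f(v)\,\phi\Big(\frac{z-v}{t}\Big)\,dv .\]
Both $\phi$ and $f_t$ are entire and invariant. Let
\[\omega(t)=\max_{|\beta|=r}\ \sup_{|x-x'|\le t}|\partial^\beta f(x)-\partial^\beta f(x')|.\]
This function is nondecreasing, tends to $0$ with $t$, and is at most $2\|f\|_{r,\R^n}$. It satisfies $\omega(ct)\le(1+c)\,\omega(t)$ for $c\ge0$.

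\begin{lem}\label{approx}
We have $f_t\to f$ on $\R^n$ as $t\to0$, and $\|f_1\|_{r,T_R}\le C_R\|f\|_{r,\R^n}$ for every $R>0$. Moreover,
\begin{equation}\label{diff}
\|f_s-f_t\|_{m,T_s}\le C\,t^{r-m}\omega(t)\qquad(0<s\le t\le1,\quad 0\le m\le r).
\end{equation}
The constants do not depend on $f$, $s$ or $t$.
\end{lem}

\begin{proof}
For $x,y\in\R^n$ and $|\beta|\le r$, a change of variables and differentiation in $x$ give
\begin{equation}\label{conv}
\partial^\beta f_t(x+iy)=\int_{\R^n}\partial^\beta f(x-tv)\,\phi(v+iy/t)\,dv .
\end{equation}
For $\eta\in\R^n$, the function $v\mapsto\phi(v+i\eta)$ has Fourier transform $e^{-\eta\cdot\xi}\sigma(\xi)$. It is therefore rapidly decreasing, uniformly for bounded $\eta$, which gives the bound on $f_1$. Differentiating the Fourier transform at $\xi=0$, we also get
\begin{equation}\label{mom}
\int_{\R^n}(-v)^\alpha\phi(v+i\eta)\,dv=(i\eta)^\alpha\qquad(\alpha\in\mathbf N^n).
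\end{equation}

Let $Q$ be the Taylor polynomial of order $r-|\beta|$ of $a\mapsto\partial^\beta f(x+a)$ at $a=0$. By Taylor's formula,
\[|\partial^\beta f(x-tv)-Q(-tv)|\le C|tv|^{r-|\beta|}\omega(t|v|)\le C\,t^{r-|\beta|}\omega(t)\,(1+|v|)^{r+1}.\]
We integrate against $\phi(v+iy/t)$. By \eqref{conv} and \eqref{mom},
\[|\partial^\beta f_t(x+iy)-Q(iy)|\le C\,t^{r-|\beta|}\omega(t)\qquad\text{for }|y|\le t .\]
The case $\beta=0$, $y=0$ shows that $f_t\to f$. Since $Q$ does not depend on $t$, the inequalities for $s$ and $t$ together give \eqref{diff}.
\end{proof}

\section{Divided differences}

For each reflection $\tau\in W$, choose a unit normal $e_\tau$ to its hyperplane. Then $\tau z=z-\lambda_\tau(z)e_\tau$ with $\lambda_\tau(z)=2\,z\cdot e_\tau$. For an entire function $g$, we define the entire function
\begin{equation}\label{dd}
\Delta_\tau g(z)=\frac{g(z)-g(\tau z)}{\lambda_\tau(z)}=\int_0^1(\partial_{e_\tau}g)\big((1-s)z+s\tau z\big)\,ds .
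\end{equation}
For $d\ge1$, let $\mathcal L_d$ be the real linear span of the operators
$\Delta_{\tau_1}\cdots\Delta_{\tau_{d-1}}\partial_l$,
where $1\le l\le n$ and the $\tau_i$ are any reflections of $W$. An operator $L\in\mathcal L_d$ lowers the degree of homogeneous polynomials by $d$, and annihilates those of degree less than $d$.

Such an operator has two further properties. Since $\Delta_\tau$ commutes with multiplication by invariant functions, the chain rule for $\partial_l$ passes to $L$: for $G$ entire,
\begin{equation}\label{chain}
L(G\circ P)=\sum_{i=1}^n(Lp_i)\cdot\big((\partial_iG)\circ P\big).
\end{equation}
Next, let $K\subset\C^n$ be compact, convex and invariant. It contains the segment $[z,\tau z]$ whenever it contains $z$. Differentiation under the integral in \eqref{dd} thus gives $\|\Delta_\tau g\|_{m,K}\le C\|g\|_{m+1,K}$, and so
\begin{equation}\label{order}
\|Lg\|_{m,K}\le C\,\|g\|_{m+d,K},
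\end{equation}
with $C$ independent of $g$ and $K$.

\begin{lem}\label{dual}
For each $j$ there is an $L_j\in\mathcal L_{d_j}$ such that $L_jp_j=1$, and $L_jp_i=0$ whenever $i\ne j$ and $d_i\le d_j$.
\end{lem}

\begin{proof}
Let $I$ be the ideal of $\R[x]$ generated by $p_1,\dots,p_n$. We first show that a homogeneous polynomial $q$ of degree $m$, annihilated by all products of $m$ operators $\Delta_\tau$, belongs to $I$. For $m=0$ the hypothesis says that $q=0$. For $m>0$, each $\Delta_\tau q$ is in $I$ by induction, so $q\equiv q\circ\tau$ modulo $I$. As $I$ is stable under $W$ and the reflections generate $W$, we get $q\equiv q\circ w$ for all $w\in W$. Thus $q$ is congruent to its average. That average is an invariant without constant term, hence lies in $I$.

Now let $d=d_j$, and let $V$ be the vector space with basis $\{p_i: d_i=d\}$. The elements of $\mathcal L_d$ annihilate the $p_i$ with $d_i<d$ and restrict to linear forms on $V$. It suffices to show that every linear form on $V$ arises in this way, or equivalently that any $p\in V$ annihilated by $\mathcal L_d$ is zero.

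For such a $p$, the first paragraph shows that each $\partial_lp$ is in $I$. Being of degree $d-1$, it lies in the ideal generated by the $p_i$ with $d_i<d$. Euler's identity gives
\[p=\frac1d\sum_l x_l\,\partial_lp=\sum_{d_i<d}a_i\,p_i ,\]
with $a_i$ homogeneous of degree $d-d_i<d$. After averaging, the $a_i$ are invariant. Hence $p$ is a polynomial in the $p_i$ with $d_i<d$. Since $p\in V$, algebraic independence forces $p=0$.
\end{proof}

\begin{lem}\label{key}
Let $R>0$ and $\alpha\in\mathbf N^n$. There is a constant $C$ such that
\[\|(\partial^\alpha G)\circ P\|_{0,K}\le C\,\|G\circ P\|_{h|\alpha|,K}\]
for every entire function $G$ and every compact convex invariant set $K\subset\{|z|\le R\}$.
\end{lem}

\begin{proof}
Put $g=G\circ P$ and $g_j=(\partial_jG)\circ P$. By \eqref{chain} and Lemma \ref{dual},
\[g_j=L_jg-\sum_{d_i>d_j}(L_jp_i)\,g_i .\]
The $L_jp_i$ are fixed polynomials, and the sum is empty when $d_j=h$. By \eqref{order} and descending induction on $d_j$, we get $\|g_j\|_{m,K}\le C\|g\|_{m+h,K}$ for all $j$ and $m$, with $C$ independent of $G$ and $K$. Applying this inequality $|\alpha|$ times proves the lemma.
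\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Cut-off functions}

Let $D=n|W|$, and define $\gamma=(\gamma_1,\dots,\gamma_D):\C^n\to\C^D$ by
\[\prod_{w\in W}\prod_{l=1}^n\big(X-\cos((wz)_l)\big)=X^D+\gamma_1(z)X^{D-1}+\dots+\gamma_D(z).\]
The mapping $\gamma$ is entire and invariant. It is bounded on every tube, and so is each of its derivatives. Conversely, a bound on $\gamma(z)$ gives a bound on the roots $\cos z_l$, and hence on $\im z$, because $|\cos z_l|\ge|\sinh(\im z_l)|$.

Choose a real $\cC^\infty$ function $\psi$ on $\C^D$, with compact support and equal to $1$ on a neighborhood of $\gamma(T_1)$. Then choose $A\ge2$ such that $\gamma^{-1}(\supp\psi)\subset T_A$, and put $t_j=A^{-j}$. By Lemma \ref{entire} there are entire mappings $\Gamma_j$ with $\Gamma_j(P(z))=\gamma(z/t_{j+1})$. Let $\chi_j\in\cC^\infty(\R^n)$ be the restriction of $\psi\circ\Gamma_j$ to $\R^n$. For $u\in\R^n$ and any $z\in\C^n$ with $P(z)=u$, the construction gives
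\begin{equation}\label{supp}
\chi_j=1\text{ near }u\ \text{ if }|\im z|\le t_{j+1},\qquad
\chi_j=0\text{ near }u\ \text{ if }|\im z|>t_j .
\end{equation}

For the estimates, fix a closed ball $B\subset\R^n$. Choose $R$ such that $|z|\le R$ whenever $z\in\C^n$ and $P(z)\in B$. The sets
\[K_j=T_{t_j}\cap\{|z|\le R\}\]
are compact, convex and invariant. From now on, constants may depend on $B$ and on the orders of differentiation, but not on $f$ or on the indices $j,l,M,N$.

On $K_j$ we have $z/t_{j+1}\in T_A$, so $\|\Gamma_j\circ P\|_{m,K_j}\le Ct_j^{-m}$. Lemma \ref{key} gives $|\partial^\beta\Gamma_j|\le Ct_j^{-h|\beta|}$ on $P(K_j)$. By the chain rule, each term of $\partial^\alpha\chi_j$ is a bounded derivative of $\psi$, multiplied by derivatives of real and imaginary parts of components of $\Gamma_j$ whose orders add up to $|\alpha|$. Therefore
\begin{equation}\label{cut}
|\partial^\alpha\chi_j|\le C\,t_j^{-h|\alpha|}\qquad\text{on }P(K_j)\cap\R^n .
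\end{equation}

\subsection*{Functions with compact support}

Put $k=[r/h]$, and let $f\in\cC^r(\R^n)^W$ have compact support. By Lemma \ref{entire}, $f_{t_j}=F_j\circ P$ with $F_j$ entire and linear in $f$. For $|\alpha|\le k$ and $0\le N\le j$, Lemma \ref{key} and \eqref{diff} give
\begin{equation}\label{FF}
|\partial^\alpha(F_j-F_N)|\le C\,t_N^{\,r-h|\alpha|}\,\omega(t_N)\qquad\text{on }P(K_j).
\end{equation}
Consider the $\cC^\infty$ functions on $\R^n$
\[S_M=F_0+\sum_{j=1}^M\chi_j\,(F_j-F_{j-1}).\]
We claim that
\begin{equation}\label{cauchy}
\|S_M-S_N\|_{k,B}\le C\,\omega(t_N)\qquad(0\le N<M).
\end{equation}

Let $u\in B$, and write $u=P(z)$ with $z\in\C^n$. If $|\im z|>t_{N+1}$, then $S_M-S_N$ vanishes near $u$ by \eqref{supp}. Otherwise, let $l$ be the largest index with $N<l\le M$ and $z\in K_l$. By \eqref{supp}, near $u$ we have $\chi_j=1$ for $j<l$ and $\chi_j=0$ for $l<j\le M$. The sum thus telescopes near $u$:
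\[S_M-S_N=(F_{l-1}-F_N)+\chi_l\,(F_l-F_{l-1}).\]
Now $u\in P(K_l)\subset P(K_{l-1})$. For $|\alpha|\le k$, Leibniz' formula with \eqref{cut} and \eqref{FF} gives
\[|\partial^\alpha(S_M-S_N)(u)|\le C\,t_N^{\,r-h|\alpha|}\omega(t_N)+C\sum_{\beta\le\alpha}t_l^{-h|\alpha-\beta|}\,t_{l-1}^{\,r-h|\beta|}\,\omega(t_{l-1}).\]
Since $At_l=t_{l-1}\le t_N\le1$ and $r-h|\alpha|\ge0$, the right side is at most $C\omega(t_N)$. This proves \eqref{cauchy}.

As $B$ is arbitrary and $\omega(t_N)\to0$, the sequence $S_M$ converges in $\cC^k(\R^n)$. Let $E_0f$ be the real part of its limit; it is linear in $f$. For real $x$, all the $\chi_j(P(x))$ equal $1$, so $S_M(P(x))=f_{t_M}(x)\to f(x)$. Hence
\[(E_0f)\circ P=f .\]
Lemma \ref{key} on $\{|z|\le R\}$ and the bound on $f_1$ in Lemma \ref{approx} give $\|F_0\|_{k,B}\le C\|f\|_{r,\R^n}$. Together with \eqref{cauchy} for $N=0$, this yields
\begin{equation}\label{cont}
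\|E_0f\|_{k,B}\le C\,\|f\|_{r,\R^n}.
\end{equation}

\subsection*{The general case}

Fix real functions $\theta_\nu\in\cC^\infty(\R^n)$ with $\sum_\nu\theta_\nu^2=1$, whose supports are compact and form a locally finite family. For $f\in\cC^r(\R^n)^W$, the function $(\theta_\nu\circ P)f$ is invariant. Since $P$ is proper, its support lies in a compact set independent of $f$. We put
\[Ef=\sum_\nu\theta_\nu\,E_0\big((\theta_\nu\circ P)f\big).\]
By \eqref{cont}, each term is a continuous linear mapping from $\cC^r(\R^n)^W$ to $\cC^k(\R^n)$. So is $E$, because each compact set meets only finitely many of the $\supp\theta_\nu$. Finally, $(Ef)\circ P=\sum_\nu(\theta_\nu\circ P)^2f=f$. \qed

\begin{rem}
None of the choices of $\sigma$, $\psi$, $A$ and $\theta_\nu$ involves $r$. We have thus constructed one operator on continuous invariant functions, whose restrictions satisfy Theorem \ref{main} for all $r$ at once. In particular it maps $\cC^\infty(\R^n)^W$ continuously into $\cC^\infty(\R^n)$. For reflection groups, this recovers Glaeser's theorem together with the continuous linear section of Mather \cite{Ma}.
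\end{rem}

\section{Counterexample}

The sharpness of the theorem is tested in \cite{B09} on a fractional power of an invariant of degree $h$, using explicit lists of basic invariants. With a conical cut-off, the same idea works for every $W$ and every $r$ without such lists.

Number the invariants so that $d_n=h$, and put $k=[r/h]$ and $a=k+1-\frac1{2h}$. The jacobian of $P$ is a nonzero homogeneous polynomial, because the $p_i$ are algebraically independent. Choose a unit vector $x_0\in\R^n$ at which neither this jacobian nor $p_n$ vanishes. Take $\kappa\in\cC^\infty(\R)$ equal to $0$ near $0$ and to $1$ near $p_n(x_0)$, and set
\[f(x)=\kappa\big(p_n(x/|x|)\big)\,|p_n(x)|^a\quad(x\ne0),\qquad f(0)=0 .\]
This function is invariant, of class $\cC^\infty$ outside the origin, and positively homogeneous of degree $h(k+1)-\frac12>r$. It is therefore of class $\cC^r$.

Suppose that $f=F\circ P$. For $s>0$, the mapping $P$ is a local diffeomorphism at $sx_0$, so $F(u)=|u_n|^a$ near $P(sx_0)$. Since $a$ is not an integer,
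\[\big|\partial_n^{k+1}F(P(sx_0))\big|=c\,s^{-1/2}\]
with $c>0$. Letting $s\to0$, we see that $F$ is not of class $\cC^{k+1}$ near the origin. The exponent $[r/h]$ in Theorem \ref{main} is thus optimal in every case.

\end{document}
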